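\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\h}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\title[Logarithmic Vanishing of Modified Diagonal Cycles]{Logarithmic Vanishing of Modified Diagonal Cycles and Beauville Components on Abelian Covers of Curves}
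\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve of genus $g\ge 2$, and let $[C]_{(s)}$ be the Beauville components of its class in the rational Chow group of its Jacobian. The Beilinson--Bloch conjectures predict that $[C]_{(s)}=0$ for all $s\ge2$ if $C$ is defined over $\overline{\Q}$. Unconditionally, Colombo and van Geemen proved vanishing modulo algebraic equivalence once $s+1$ reaches the gonality. We prove a vanishing theorem modulo rational equivalence for abelian covers, with a bound that is almost logarithmic in the degree. If an abelian group $A$ acts on $C$, and no character occurs more than $r$ times in $H^1(C)$, then $[C]_{(s)}$ and the modified diagonal $\Gamma^{s+2}$ vanish for $s\gg r\log|A|\log\log|A|$. For the Fermat curve of degree $N$, whose gonality is $N-1$, they vanish for $s\ge 2\log_2N-2$. For the modular curves $X_1(N)$, whose gonality is linear in $g$, they vanish for $s\gg_\varepsilon g^{1/2+\varepsilon}$. The proof combines the finite-dimensionality of $\h^1(C)$ with the combinatorics of subset sums.
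\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ and a smooth connected projective curve $C$ over $k$ of genus $g\ge2$. A divisor class $e$ of degree $1$ determines a class $[C]^e\in\CH_1(J)$ in the rational Chow group of the Jacobian. By Beauville \cite{Bea}, it splits as
\[
[C]^e=[C]^e_{(0)}+[C]^e_{(1)}+\dots+[C]^e_{(g-1)},\qquad [m]_*[C]^e_{(s)}=m^{2+s}[C]^e_{(s)}.
\]
The usual choice of $e$ is $\xi=K_C/(2g-2)$. The first term carries the cohomology class of the curve, and the second controls the Ceresa cycle. This article is concerned with the point at which the sum stops.

The question can also be asked on the powers of $C$. For a non-empty $I\subseteq\{1,\dots,n\}$, let $\Delta_I^n(C,e)\in\CH_1(C^n)$ be the product of the small diagonal in the factors indexed by $I$ with a copy of $e$ in each remaining factor. Following Gross and Schoen \cite{GS}, put
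\begin{equation}\label{eq:gamma}
\Gamma^n(C,e)=\sum_{\varnothing\ne I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}\Delta^n_I(C,e).
\end{equation}
The two families of cycles were compared by Zhang \cite{Zhang} for $s=1$, and by Moonen and Yin \cite{MY} when $e$ is a point. The general case is due to Lagarde, Moakher, Porzio, Rawson and Trejos Su\'arez.

\begin{theorem}[{\cite[Theorem A]{LMPRT}}]\label{thm:LMPRT}
Let $s\ge1$, and let $e\in\CH_0(C)$ have degree $1$. Then $[C]^e_{(s)}$ is zero if and only if $\Gamma^{s+2}(C,e)$ is zero.
\end{theorem}

For $k=\overline{\Q}$, the conjectures of Beilinson and Bloch predict that these cycles vanish for every $s\ge2$; see \cite[Remark 1.2]{LMPRT}. Much less is known. Colombo and van Geemen \cite{CvG} showed that on a curve of gonality $d$, the cycle $[C]^e_{(s)}$ is algebraically trivial for $s\ge d-1$. Voisin \cite{Voi} proved that this is optimal for a very general complex plane curve of degree $N$: its component $[C]^e_{(N-3)}$ is not algebraically trivial. As Moonen observed (see the introduction of \cite{Voi}), the Beilinson--Bloch conjectures imply that the gonality bound is far from optimal over $\overline{\Q}$.

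Our first theorem shows unconditionally that the gap can be exponential. By an \emph{abelian Belyi curve} we mean a Galois cover of $\PP^1$, unramified outside three points, whose group is abelian of order invertible in $k$. The main examples are the Fermat curves $F_N\colon x^N+y^N=z^N$ and their cyclic quotients.

\begin{maintheorem}\label{thmA}
Let $C$ be an abelian Belyi curve of genus $g\ge2$. Then
\[
[C]^\xi_{(s)}=0\quad\text{and}\quad\Gamma^{s+2}(C,\xi)=0\qquad\text{whenever } 2^{s+1}>g+1 .
\]
In particular, for $N\ge4$ invertible in $k$, we have $[F_N]^\xi_{(s)}=0$ for all $s\ge2\log_2N-2$.
\end{maintheorem}

For $g\le6$ this is the whole Beilinson--Bloch prediction for $[C]^\xi$. The Fermat quintic is an example, in contrast with the very general quintic. For $s=1$ the inequality is sharp, since the complex Fermat quartic has Ceresa cycle of infinite order \cite{Bloch}.

Our main theorem shows that the phenomenon depends neither on rigidity nor on complex multiplication. It applies to every abelian cover of every curve, with arbitrary ramification.

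\begin{maintheorem}\label{thmB}
There is an absolute constant $c$ with the following property. Let $A\subseteq\Aut(C)$ be a non-trivial abelian group, and suppose that every character of $A$ has multiplicity at most $r$ in $H^1(C)$. Let $e$ be either an $A$-invariant class of degree $1$, such as $\xi$, or an arbitrary point of $C$. Then
\[
[C]^e_{(s)}=0\quad\text{and}\quad\Gamma^{s+2}(C,e)=0\qquad\text{for all } s\ge c\,r\log|A|\,\log\log(8|A|).
\]
\end{maintheorem}

For a tame cover of a curve of genus $h$ with $b$ branch points, one can take $r=2h+b$. So for abelian covers with $h$ and $b$ fixed, the number of non-zero Beauville components is $O(\log|A|\log\log|A|)$. Letting the base vary as well, we obtain the following.

\begin{maintheorem}\label{thmC}
Assume that $k$ has characteristic $0$, and let $\varepsilon>0$. There is a constant $c_\varepsilon$ such that, for a curve $C$ of genus $g\ge2$, we have $[C]^\xi_{(s)}=0$ in each of the following cases.
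\begin{enumerate}
\item $\Aut(C)$ contains an abelian group $A$, and $s\ge c_\varepsilon\, g/|A|^{1-\varepsilon}$.
\item $C=X_1(N)$ and $s\ge c_\varepsilon\, g^{1/2+\varepsilon}$.
\item $C=X(N)$ and $s\ge c_\varepsilon\, g^{2/3+\varepsilon}$.
\item $|\Aut(C)|\ge c_\varepsilon$ and $s\ge\varepsilon g$.
\end{enumerate}
\end{maintheorem}

The gonality of a modular curve is at least $\frac{21}{200}(g-1)$, by Abramovich \cite{Abr}. Hence (2) and (3) improve the Colombo--van Geemen bound by a power of $g$, and they hold modulo rational equivalence.

Automorphisms have been used to prove the vanishing of Ceresa cycles by Beauville and Schoen \cite{BS}, Qiu and Zhang \cite{QZ}, and Laga and Shnidman \cite{LS}. These works are the closest to ours in method. Their criteria show that the whole invariant motive containing the cycle is zero, or has small Hodge level. In our range this motive is in general non-zero and of maximal Hodge level (Remark \ref{rem:hodge}), so we must use a property of the diagonal itself.

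That property is associativity. We start from the motivic description of $\Gamma^n(C,e)$ in \cite{MY}, and read it as an $n$-fold product in the commutative algebra $\h(C)$. This algebra is graded by the characters of $A$. By Kimura's theory \cite{Kim}, a product of $r+1$ factors with the same non-trivial character vanishes. A product of $n$ factors need not contain any repeated character, but it has $2^n$ partial products. When $n$ is a little larger than $r\log|A|$, we find $r+1$ disjoint blocks of factors with the same character, and we multiply inside these blocks first. For Theorem \ref{thmA} the blocks come from the classical pigeonhole argument for distinct subset sums. For Theorem \ref{thmB} they come from sunflowers, following an idea of Erd\H{o}s and S\'ark\"ozy \cite{ESa}; an additional count is needed to avoid the trivial character.

\begin{remark}
We do not prove the full prediction that $[C]^\xi_{(s)}=0$ for all $s\ge2$, even for Fermat curves of large degree. The combinatorial step in our argument is optimal up to the factor $\log\log|A|$ (Remark \ref{rem:limit}), so a bound independent of $|A|$ would need a further idea.
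\end{remark}

\subsection*{Outline}
Section \ref{sec:algebra} reduces the vanishing of modified diagonals to a nilpotence statement in $\h(C)$, and proves the criterion in terms of blocks. Section \ref{sec:sums} is purely combinatorial. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:vanishing}. Section \ref{sec:applications} contains the proof of Theorem \ref{thmC} and some examples.

\subsection*{Notation and Conventions}
Chow groups have rational coefficients. We write $H^1(C)$ for \'etale cohomology with coefficients in $\overline{\Q}_\ell$, where $\ell$ is invertible in $k$. The character of $\Aut(C)$ on $H^1(C)$ takes integer values, so Galois conjugate characters of a subgroup occur with equal multiplicities. The symbol $\log$ denotes the natural logarithm.

\section{The Motive of a Curve as a Graded Algebra}\label{sec:algebra}

\subsection{Modified diagonals as products}
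We use \emph{contravariant} Chow motives with coefficients in a number field $E$; see \cite{Scholl}. The symmetry of the tensor product is the one induced by permuting the factors of a product of varieties. Let $\one$ be the unit motive and $\LL$ the Lefschetz motive. For $X$ smooth and projective,
\[
\Hom(\h(X),\LL^{\otimes i})=\CH_i(X)\otimes E,\qquad \Hom(\LL^{\otimes i},\h(X))=\CH^i(X)\otimes E.
\]
Since $\CH(X)$ injects into $\CH(X)\otimes E$, the choice of $E$ has no effect on whether a cycle vanishes.

Pullback along the small diagonals defines morphisms
\[
\mu_n\colon\h(C)^{\otimes n}\longrightarrow\h(C).
\]
They are the iterated products of a commutative and associative algebra structure, with unit $u\colon\one\to\h(C)$. Let $\tau\colon\h(C)\to\LL$ be given by the fundamental class. Then $\tau\circ\mu_n$ is the class of the small diagonal in $\CH_1(C^n)$.

A zero-cycle $z$ gives morphisms $z^*\colon\h(C)\to\one$ and $z_*\colon\LL\to\h(C)$. If $z$ is a point, then functoriality and the projection formula give
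\begin{equation}\label{eq:point}
z^*\circ\mu_n=(z^*)^{\otimes n},\qquad \mu_2\circ(z_*\otimes\id)=z_*\circ(\id_\LL\otimes z^*).
\end{equation}
For $e$ of degree $1$, we have the orthogonal projectors
\[
p_0=u\circ e^*,\qquad p_2=e_*\circ\tau,\qquad p_1=\id-p_0-p_2,
\]
and the decomposition $\h(C)=\one\oplus\h^1\oplus\LL$. Put $p_+=p_1+p_2$ and $\h^+=\h^1\oplus\LL$.

We expand $p_+^{\otimes n}=(\id-u\circ e^*)^{\otimes n}$ and compose with $\tau\circ\mu_n$. The term with $\id$ exactly in the positions $I$ gives $(-1)^{n-|I|}\Delta_I^n(C,e)$ if $I\neq\varnothing$. It gives zero if $I=\varnothing$, because $\tau\circ u\in\Hom(\one,\LL)=0$. Hence
\begin{equation}\label{eq:gammaproduct}
\Gamma^n(C,e)=\tau\circ\mu_n\circ p_+^{\otimes n},
\end{equation}
which is the description of Moonen and Yin in contravariant form.

We will repeatedly use the following consequence of associativity and commutativity. Given summands $M_1,\dots,M_n$ of $\h(C)$, the product $M_1\otimes\dots\otimes M_n\to\h(C)$ can be computed by first multiplying inside any collection of disjoint blocks of factors. In particular, it vanishes if the product over one block vanishes.

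\begin{proposition}\label{prop:nil}
Let $m\ge1$, and assume that $\mu_m$ vanishes on $(\h^1)^{\otimes m}$. Then, for every point $z\in C(k)$:
\begin{enumerate}
\item $\Gamma^n(C,e)=0$ for all $n\ge m+1$;
\item $(z-e)^{\times n}=0$ in $\CH_0(C^n)$ for all $n\ge m$;
\item $\Gamma^n(C,z)=0$ for all $n\ge 2m$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), expand $p_+^{\otimes n}=(p_1+p_2)^{\otimes n}$ in \eqref{eq:gammaproduct}. A term with two factors $p_2$ vanishes, since $\Hom(\LL^{\otimes2},\h(C))=\CH^2(C)\otimes E=0$. Every other term has at least $n-1\ge m$ factors $p_1$, and vanishes by assumption.

For (2), we have $z^*\circ p_1=z^*-e^*$, because $z^*\circ u=\id$ and $\Hom(\LL,\one)=0$. By \eqref{eq:point}, it follows that
\[
(z^*-e^*)^{\otimes n}=z^*\circ\mu_n\circ p_1^{\otimes n}=0.
\]

For (3), write $\id-u\circ z^*=p_+-u\circ(z^*-e^*)$, and use \eqref{eq:gammaproduct} with $z$ in place of $e$. This expresses $\Gamma^n(C,z)$ as a signed sum of cycles which, up to the order of the factors, have the form
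\[
\Gamma^{n-j}(C,e)\times(z-e)^{\times j},\qquad 0\le j<n.
\]
If $j\ge m$, such a cycle vanishes by (2). Otherwise $n-j\ge m+1$, and it vanishes by (1).
\end{proof}

\subsection{The grading by characters}
Now let $A\subseteq\Aut(C)$ be abelian, and assume that $e\in\CH_0(C)$ is $A$-invariant. Take $E$ to contain the $|A|$-th roots of unity, and put $\widehat A=\Hom(A,E^\times)$. For $\chi\in\widehat A$, let $\h_\chi\subseteq\h(C)$ be the image of the projector $|A|^{-1}\sum_{a\in A}\chi(a)^{-1}a^*$. Since $A$ acts by algebra automorphisms,
\[
\h(C)=\bigoplus_{\chi\in\widehat A}\h_\chi
\]
is a grading: the product on $\h_\chi\otimes\h_\psi$ factors through $\h_{\chi\psi}$.

The projectors $p_i$ commute with $A$, so $\h^1=\bigoplus_\chi\h^1_\chi$. The action on $\one$ and $\LL$ is trivial, and therefore
\begin{equation}\label{eq:nontrivial}
\h_\chi=\h^1_\chi\qquad\text{for }\chi\ne1.
\end{equation}
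Let $r_\chi$ be the multiplicity of $\chi$ in $H^1(C)$. If $|A|$ is invertible in $k$ and $C/A$ has genus $h$, then the Grothendieck--Ogg--Shafarevich formula gives
\begin{equation}\label{eq:GOS}
r_1=2h,\qquad r_\chi=2h-2+b_\chi\quad(\chi\ne1).
\end{equation}
Here $b_\chi$ is the number of branch points of $C\to C/A$ at which $\chi$ is non-trivial on the inertia group.

We need the following facts from \cite[\S\S4, 5 and 7]{Kim}, for Chow motives with rational coefficients. The motive $\h^1$ is finite-dimensional. So are its tensor powers, finite sums of copies of a tensor power, and direct summands of these. Finally, a finite-dimensional motive whose cohomology vanishes is zero.

\begin{lemma}\label{lem:kimura}
If $n>r_\chi$, then $\Sym^n\h^1_\chi=0$, and $\mu_n$ vanishes on $(\h^1_\chi)^{\otimes n}$.
\end{lemma}

\begin{proof}
Here $\Sym^n$ denotes the image of the symmetrizer $\frac1{n!}\sum_{\sigma\in S_n}\sigma$. After restriction of coefficients to $\Q$, the motive $\Sym^n\h^1_\chi$ is a summand of a sum of $[E:\Q]$ copies of $(\h^1)^{\otimes n}$, so it is finite-dimensional. Classes of degree one anticommute. The cohomology of this motive is therefore the sum of the exterior powers $\bigwedge^nH^1(C)_{\iota\circ\chi}$ over the embeddings $\iota\colon E\to\overline{\Q}_\ell$. These are zero, and the first assertion follows. The second follows because $\mu_n$ is $S_n$-invariant, and so factors through the symmetrizer.
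\end{proof}

Given $\chi_1,\dots,\chi_n\in\widehat A$ and $I\subseteq\{1,\dots,n\}$, we write $\chi_I=\prod_{i\in I}\chi_i$.

\begin{proposition}\label{prop:blocks}
Let $\chi\ne1$ and $r\ge r_\chi$. Suppose that there are pairwise disjoint subsets $I_0,\dots,I_r$ of $\{1,\dots,n\}$ with $\chi_{I_0}=\dots=\chi_{I_r}=\chi$. Then $\mu_n$ vanishes on $\h^1_{\chi_1}\otimes\dots\otimes\h^1_{\chi_n}$.
\end{proposition}

\begin{proof}
Each $I_j$ is non-empty, as $\chi\neq1$. The product over $I_j$ factors through $\h_\chi$, which equals $\h^1_\chi$ by \eqref{eq:nontrivial}. So the product over $I_0\cup\dots\cup I_r$ is a composite
\[
\bigotimes_{j=0}^r\ \bigotimes_{i\in I_j}\h^1_{\chi_i}\longrightarrow(\h^1_\chi)^{\otimes(r+1)}\xrightarrow{\ \mu_{r+1}\ }\h(C).
\]
The second arrow is zero by Lemma \ref{lem:kimura}.
\end{proof}

The hypothesis $\chi\ne1$ is needed in this argument. A block with trivial character may have a component in $\one$, and no symmetric power of $\one$ vanishes.

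\section{Disjoint Subsets with Equal Non-zero Sums}\label{sec:sums}

In this section we show that the hypothesis of Proposition \ref{prop:blocks} holds for every sufficiently long sequence of non-trivial characters.

\subsection{Sunflowers}
A \emph{sunflower with $p$ petals} is a family of $p$ distinct sets $S_1,\dots,S_p$ whose pairwise intersections are all equal to one set $K$. Its petals are the disjoint sets $S_i\setminus K$. We use the following bound of Bell, Chueluecha and Warnke, which refines the work of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}.

\begin{theorem}[\cite{BCW}]\label{thm:sunflower}
There is an absolute constant $c_0\ge4$ such that, for all integers $p,j\ge2$, every family of more than $(c_0\,p\log j)^j$ distinct sets of size $j$ contains a sunflower with $p$ petals.
\end{theorem}

\begin{definition}
Let $r\ge1$ and $t\ge2$ be integers. A positive integer $R$ is \emph{$(r,t)$-admissible} if, for $1\le j\le t$, every family of more than $R^j$ distinct sets of size $j$ contains a sunflower with $r+1$ petals.
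\end{definition}

Any $r+1$ distinct singletons form a sunflower. So Theorem \ref{thm:sunflower} shows that
\begin{equation}\label{eq:R}
R=\lceil c_0(r+1)\log t\rceil
\end{equation}
is $(r,t)$-admissible. The original bound $j!\,r^j$ of Erd\H{o}s and Rado \cite{ER} shows that $R=rt$ is also admissible.

\subsection{Avoiding zero sums}
If the members of a sunflower have equal sums, then so do its petals. This is the observation of \cite{ESa}. The common sum of the petals may however be zero. To deal with this, we count minimal zero-sum sets separately.

\begin{proposition}\label{prop:sums}
Let $G$ be a finite abelian group, written additively. Let $r\ge1$ and $t\ge2$ be integers with $2^t\ge2|G|$, and let $R$ be $(r,t)$-admissible. Let $a_1,\dots,a_n$ be non-zero elements of $G$, not necessarily distinct, with $n\ge16Rt$. Then there are pairwise disjoint subsets $I_0,\dots,I_r\subseteq\{1,\dots,n\}$ such that
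\[
\sum_{i\in I_0}a_i=\dots=\sum_{i\in I_r}a_i\ne0.
\]
\end{proposition}

\begin{proof}
We may assume that $n=16Rt$. Suppose that no such subsets exist. By the sum of a set of indices $I$ we mean $\sum_{i\in I}a_i$. Call $I$ \emph{free} if none of its non-empty subsets has sum zero. Call $I$ a \emph{circuit} if it is minimal among the non-empty sets with sum zero. As the $a_i$ are non-zero, circuits have at least two elements.

We claim that, for $a\in G$ and $0\le j\le t$,
\begin{equation}\label{eq:free}
\#\{\text{free sets of size $j$ with sum $a$}\}\le R^j.
\end{equation}
This is clear for $j=0$. If it fails for some $j\ge1$, then $r+1$ of these sets form a sunflower. They are distinct and of the same size, so the petals are non-empty. The petals are disjoint and have a common sum, which is non-zero because each petal lies in a free set. This contradicts our assumption, and proves \eqref{eq:free}.

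Removing an element $i$ from a circuit of size $j$ leaves a free set of size $j-1$ with sum $-a_i$. We count pairs consisting of a circuit and one of its elements, and deduce from \eqref{eq:free} that, for $2\le j\le t$,
\begin{equation}\label{eq:circuits}
\#\{\text{circuits of size $j$}\}\le \frac njR^{j-1}\le\frac n2R^{j-1}.
\end{equation}

Every set of $t$ indices is the disjoint union of a free set and a collection of circuits: remove circuits one at a time until none is left. Therefore, for any real $x>0$,
\begin{equation}\label{eq:count}
\binom nt x^t\le\Big(\sum_{\substack{F\text{ free}\\|F|\le t}}x^{|F|}\Big)\prod_{\substack{Z\text{ circuit}\\|Z|\le t}}\big(1+x^{|Z|}\big).
\end{equation}
Take $x=1/(4R)$. The left side is at least $(nx/t)^t=4^t$. By \eqref{eq:free}, the sum on the right is at most $|G|\sum_{j\ge0}4^{-j}=\frac43|G|$. By \eqref{eq:circuits}, the product is at most
\[
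\exp\Big(\frac n{2R}\sum_{j\ge2}4^{-j}\Big)=\exp\Big(\frac{2t}3\Big)<2^t.
\]
Thus \eqref{eq:count} gives $2^t<\frac43|G|$, contrary to the choice of $t$.
\end{proof}

\begin{remark}\label{rem:limit}
Take $G=(\Z/2\Z)^d$, and list each vector of a basis $r$ times. A non-zero element of $G$ involves some basis vector, and every subset with that sum must contain one of its $r$ copies. So the conclusion of Proposition \ref{prop:sums} fails for this sequence of length $r\log_2|G|$.
\end{remark}

\section{Vanishing Results}\label{sec:vanishing}

\subsection{Abelian Belyi curves}
For these curves the blocks with trivial character can be handled geometrically, which leads to the sharper bound in Theorem \ref{thmA}. The following lemma is classical.

\begin{lemma}\label{lem:belyi}
Let $C\to\PP^1$ be an abelian Belyi curve of genus at least $2$, with group $A$. Then $r_1=0$ and $r_\chi\le1$ for all $\chi$. Moreover, $\xi$ is the class of a point in $\CH_0(C)$.
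\end{lemma}

\begin{proof}
The multiplicities are given by \eqref{eq:GOS}. Let $x$ lie over one of the three branch points, and let $A_x$ be its stabilizer. The cover $C/A_x\to\PP^1$ is tame and has at most two branch points, so $C/A_x$ has genus $0$. Since $A$ is abelian, every point $ax$ has stabilizer $A_x$. The divisors $|A_x|\cdot ax$ are thus fibres of $C\to C/A_x$, and are linearly equivalent. Hence the class of $x$ in $\CH_0(C)$ is $A$-invariant. The class $x-\xi$ is then invariant of degree zero. It is therefore pulled back from a class of degree zero on $\PP^1$, and vanishes.
\end{proof}

\begin{theorem}\label{thm:belyi}
Let $C$ be an abelian Belyi curve of genus $g\ge2$, and take $e=\xi$. If $2^n>2g+2$, then $\mu_n$ vanishes on $(\h^+)^{\otimes n}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:belyi}, the identities \eqref{eq:point} hold with $z=e$. As $\h^+$ is the kernel of $e^*$, they show that
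\begin{enumerate}
\item[(a)] the product on $(\h^+)^{\otimes j}$ factors through $\h^+$ for every $j\ge1$;
\item[(b)] the product vanishes on $\LL\otimes\h^+$.
\end{enumerate}
Let $\Sigma=\{\chi:r_\chi=1\}$. This set has $2g$ elements and does not contain the trivial character. By Lemma \ref{lem:kimura}, we have $\h^1_\chi=0$ for $\chi\notin\Sigma$. So the graded pieces of $\h^+$ are $\LL$, with trivial character, and the $\h^1_\chi$ for $\chi\in\Sigma$.

Let $n\ge2$, and let $M_1,\dots,M_n$ be such pieces, with characters $\chi_1,\dots,\chi_n$. Assume that the product on $M_1\otimes\dots\otimes M_n$ is non-zero. We will show that $2^n\le2g+2$.

Let $I$ be a non-empty proper subset of $\{1,\dots,n\}$. The product over $I$ is non-zero, and by (a) it factors through the piece of $\h^+$ with character $\chi_I$. If $\chi_I$ were trivial, this piece would be $\LL$. Multiplying by one more factor would then give zero, by (b). Hence $\chi_I\in\Sigma$. In particular, $M_i=\h^1_{\chi_i}$ for every $i$.

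Suppose that two different non-empty proper subsets $I,I'$ satisfy $\chi_I=\chi_{I'}$. The disjoint sets $I\setminus I'$ and $I'\setminus I$ then have the same character. At least one of them is non-empty and proper, so this character lies in $\Sigma$. By Proposition \ref{prop:blocks} with $r=1$, the product vanishes, which is a contradiction.

Thus $I\mapsto\chi_I$ is an injection from the set of non-empty proper subsets into $\Sigma$, and $2^n-2\le2g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $2^{s+1}>g+1$, then $s\ge1$, and $n=s+2$ satisfies $2^n>2g+2$. Theorem \ref{thm:belyi} and \eqref{eq:gammaproduct} give $\Gamma^{s+2}(C,\xi)=0$. Theorem \ref{thm:LMPRT} then gives $[C]^\xi_{(s)}=0$. For the Fermat curve, we have $2g+2=(N-1)(N-2)+2<N^2$, so it is enough that $2^{s+2}\ge N^2$.
\end{proof}

\begin{remark}\label{rem:hodge}
Let $k=\mathbb C$, and suppose that $3\nmid N$. The characters of $A=(\Z/N\Z)^2$ on $H^{1,0}(F_N)$ are indexed by the triples of positive integers with sum $N$. Cyclic permutation divides these triples into orbits of size three, and the three characters in an orbit have trivial product. Hence
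\[
\Big(\bigwedge\nolimits^nH^{1,0}(F_N)\Big)^A\ne0\qquad\text{for every $n\le g$ divisible by $3$.}
\]
For these $n$, the $A$-invariant part of $\Sym^n\h^1$, on which $\Gamma^n(F_N,\xi)$ lives, has maximal Hodge level. So Theorem \ref{thmA} does not follow from the analogues for $A$ of the criteria in \cite{QZ,LS}.
\end{remark}

\subsection{Arbitrary abelian covers}

\begin{theorem}\label{thm:general}
Let $A\subseteq\Aut(C)$ be a non-trivial abelian group, and let $e$ be an $A$-invariant class of degree $1$. Let $r$ be an integer with $r\ge r_\chi$ for all $\chi$. Put $t=\lceil\log_2|A|\rceil+1$, let $R$ be $(r,t)$-admissible, and set
\[
m=16Rt+r.
\]
Then $\mu_m$ vanishes on $(\h^1)^{\otimes m}$.
\end{theorem}

\begin{proof}
It suffices to treat a summand $\h^1_{\chi_1}\otimes\dots\otimes\h^1_{\chi_m}$. If more than $r$ of the $\chi_i$ are trivial, the product of the corresponding factors vanishes by Lemma \ref{lem:kimura}. Otherwise at least $16Rt$ of the $\chi_i$ are non-trivial. Proposition \ref{prop:sums}, applied in $G=\widehat A$, gives $r+1$ disjoint blocks with the same non-trivial character. We conclude by Proposition \ref{prop:blocks}.
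\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may take $r=\max_\chi r_\chi\ge1$. With $R$ as in \eqref{eq:R}, the integer $m$ of Theorem \ref{thm:general} satisfies
\[
2m\le c\,r\log|A|\,\log\log(8|A|)
\]
for an absolute constant $c$. Let $s\ge2m$. If $e$ is invariant, then $\Gamma^{s+2}(C,e)=0$ by Theorem \ref{thm:general} and Proposition \ref{prop:nil}(1). If $e$ is a point, apply Theorem \ref{thm:general} to the invariant class $\xi$, and use Proposition \ref{prop:nil}(3). In both cases, $[C]^e_{(s)}=0$ by Theorem \ref{thm:LMPRT}.
\end{proof}

\begin{remark}
The choice $R=rt$ gives an explicit bound that uses only the Erd\H{o}s--Rado lemma. For invariant $e$, we have $\Gamma^n(C,e)=0$ for all $n>r(16t^2+1)$.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Modular curves and curves with many automorphisms}

\begin{proof}[Proof of Theorem \ref{thmC}]
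Part (1) is clear if $A$ is trivial, since $[C]^\xi_{(s)}=0$ for $s\ge g$. Otherwise, let $h$ be the genus of $C/A$ and let $b$ be the number of branch points. The Riemann--Hurwitz formula gives $2h-2+b/2\le(2g-2)/|A|$. Together with \eqref{eq:GOS} and the Hurwitz bound $|A|\le84(g-1)$, this shows that for every $\chi$,
\[
r_\chi\le\frac{4(g-1)}{|A|}+2\le\frac{172\,g}{|A|}.
\]
Part (1) now follows from Theorem \ref{thmB}, because $\log|A|\log\log(8|A|)=O_\varepsilon(|A|^\varepsilon)$.

On $X_1(N)$, the diamond operators form an abelian group of automorphisms of order $\varphi(N)/2$. We have $\varphi(N)\gg_\varepsilon N^{1-\varepsilon}$ and $g\le N^2$. On $X(N)$, the upper unipotent matrices form a group of automorphisms of order $N$, and $g\le N^3$. So (2) and (3) follow from (1), applied with a smaller $\varepsilon$.

Finally, the largest order of an abelian subgroup of a finite group tends to infinity with the order of the group \cite{ESt}. Part (4) therefore follows from (1) with exponent $1/2$, after enlarging $c_\varepsilon$.
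\end{proof}

\subsection{Curves with moduli}
In this subsection, $k=\mathbb C$.

\begin{example}
For $N\ge3$ and $\lambda\ne0,1$, consider the hypergeometric curve
\[
C_{N,\lambda}\colon(x^N-1)(y^N-1)=\lambda,
\]
whose third modified diagonal is studied in \cite{EN} and \cite[\S5.3]{LMPRT}. It has genus $(N-1)^2$, and is a $(\Z/N\Z)^2$-cover of $\PP^1$ with four branch points. By \eqref{eq:GOS}, we can take $r=2$. So for every $\lambda$, algebraic or not, $[C_{N,\lambda}]^\xi_{(s)}=0$ for $s\gg\log N\log\log N$.
\end{example}

\begin{example}
Let $Y$ be a curve of genus $h\ge2$, and let $C\to Y$ be a connected \'etale cover with non-trivial abelian group $A$. Then $r\le2h$, and
\[
[C]^\xi_{(s)}=0\qquad\text{for } s\ge 2c\,h\log|A|\,\log\log(8|A|),
\]
whereas the genus of $C$ is $(h-1)|A|+1$.

Some dependence on $r$ is necessary in Theorem \ref{thmB}. Indeed, the norm map sends $[C]^\xi_{(s)}$ to $|A|\cdot[Y]^\xi_{(s)}$ modulo algebraic equivalence. For very general $Y$, the latter class is non-zero whenever $s(s+3)/2<h$, by \cite{Voi}.
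\end{example}

\subsection{Zero-cycles}
For points $z,z'$ on any curve of genus $g$, the cycle $(z-z')^{\times n}$ vanishes for large $n$. This is the basic case of the nilpotence theorem of Voevodsky \cite{Voe} and Voisin \cite{Voi94}, and the usual proof gives an exponent that is linear in $g$. On abelian covers the exponent is much smaller.

\begin{proposition}
Let $z\in C(k)$ be any point.
\begin{enumerate}
\item If $C$ is an abelian Belyi curve, then $(z-\xi)^{\times n}=0$ whenever $2^n>2g+2$.
\item In the setting of Theorem \ref{thmB}, we have $(z-\xi)^{\times n}=0$ for $n\ge c\,r\log|A|\,\log\log(8|A|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Combine Proposition \ref{prop:nil}(2) with Theorems \ref{thm:belyi} and \ref{thm:general}.
\end{proof}

\end{document}
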